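\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bN}{\beta\mathbb{N}}
\newcommand{\pn}{\mathcal{P}_f(\N)}
\DeclareMathOperator{\cl}{cl}

\begin{document}
\title[The dynamical characterization of C-sets]{A short proof of the dynamical characterization of C-sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Li's dynamical characterization of C-sets.
It uses neither the Hales--Jewett Theorem nor the partition regularity of J-sets,
and it quotes only the basic properties of $\bN$ and the existence of idempotents in compact semigroups.
We also give a direct proof of Li's application to Rado systems.
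\end{abstract}

\subjclass[2020]{Primary 37B20; Secondary 37B05, 05D10}
\keywords{C-sets, J-sets, minimal left ideals, Rado system}

\maketitle

\section{Introduction}
We write $\N=\{1,2,\ldots\}$ and $\Z_+=\N\cup\{0\}$, and $\pn$ stands for the collection of nonempty finite subsets of $\N$.
A \emph{dynamical system} $(X,T)$ consists of a nonempty compact Hausdorff space $X$ and a continuous map $T:X\to X$.
The \emph{orbit} of $x\in X$ is $\{T^nx: n\in\Z_+\}$, and for $U\subset X$ we put
\[N(x,U)=\{n\in\N: T^nx\in U\}.\]

Furstenberg \cite{F81} called a set \emph{central} if it has the form $N(x,U)$,
where $U$ is an open neighborhood of a minimal point proximal to $x$.
His Central Sets Theorem is a common extension of the theorems of van der Waerden and Hindman.
Central sets are exactly the members of minimal idempotents in the semigroup $\bN$ of ultrafilters on $\N$ (\cite{BH90}).
Larger classes of idempotents give the quasi-central sets and the D-sets,
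which were characterized dynamically in \cite{BH07} and \cite{BD08}, respectively.

The still larger class of C-sets comes from the strong Central Sets Theorem of \cite{DHS08}.
We use the same definitions as \cite{L12}.
A sequence $s_1,s_2,\ldots$ in $\Z^m$ generates the \emph{IP-system} $\{s_\alpha\}$,
where $s_\alpha=\sum_{n\in\alpha}s_n$ for $\alpha\in\pn$.
We write $\bar r$ for the constant tuple $(r,\ldots,r)$.
A set $F\subset\N$ is a \emph{J-set} if, whenever $m\in\N$ and $\{s_\alpha\}$ is an IP-system in $\Z^m$,
we have $\bar r+s_\alpha\in F^m$ for some $r\in\N$ and $\alpha\in\pn$.
It is a \emph{C-set} if it belongs to an idempotent of $\bN$ all of whose members are J-sets.
A point $y$ of a dynamical system is \emph{$\mathcal J$-recurrent} if $N(y,V)$ is a J-set for every open neighborhood $V$ of $y$.

Our aim is a simpler proof of the following theorem of Li.

\begin{thm}[\cite{L12}]\label{thm:main}
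For $F\subset\N$ the following are equivalent:
\begin{enumerate}
\item $F$ is a C-set;
\item there are a dynamical system $(X,T)$, points $x,y\in X$ and an open neighborhood $U$ of $y$ such that
$y$ is $\mathcal J$-recurrent, $(y,y)$ lies in the orbit closure of $(x,y)$ under $T\times T$, and $F=N(x,U)$.
\end{enumerate}
\end{thm}

The difficulty is in (2)$\Rightarrow$(1).
Li first proves that if a union of two sets is a J-set, then so is one of them.
This step follows Hindman and Strauss \cite[Theorem 2.14]{HS10}: IP-systems are coded by words, and the Hales--Jewett Theorem is applied.
He then shows that the ultrafilters consisting of J-sets form a closed ideal of $\bN$,
and finds the required idempotent in that ideal by a general theory of partition regular families.
Johnson \cite{J11} proved a version of the theorem for arbitrary semigroups,
assuming that every $N(x,V)\cap N(y,V)$ is a J-set.
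His proof quotes both the partition regularity and the fact that these ultrafilters form a semigroup.
The nonstandard treatment of C-sets in \cite{G18} also goes through the Hales--Jewett Theorem.

We avoid these steps by working in the stabilizer $S=\{q\in\bN: qy=y\}$.
If $y$ is $\mathcal J$-recurrent, then \emph{every ultrafilter in a minimal left ideal of $S$ consists of J-sets}.
The condition on the orbit closure provides such an ideal whose elements send $x$ to $y$,
and any idempotent in it shows that $F$ is a C-set.

The technique behind the italicized statement is due to Furstenberg and Katznelson \cite{FK89}.
We use it in the form given to it in the algebraic proofs of van der Waerden's Theorem \cite{BFHK89}
and of the Central Sets Theorem (\cite{BH90}, \cite[Chapter 14]{HS98}).
Ramsey theorems for the smallest ideal of a closed subsemigroup are proved in \cite{JR16,GP21},
for sequences adapted to the corresponding filter.
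What we add is the observation that $\mathcal J$-recurrence is exactly the hypothesis
that lets the Furstenberg--Katznelson argument run inside the stabilizer, for every IP-system.

Li applied his characterization to linear equations.
For a finite rational matrix $A$, the system $Aw=0$ is a \emph{Rado system}
if every finite partition of $\N$ has a cell containing all the coordinates of some solution.
The next result was known earlier for central sets (\cite{FW78,F81}) and for D-sets (\cite{BBDF09}).

\begin{thm}[\cite{L12}]\label{thm:rado}
If $F$ is a C-set, then every Rado system has a solution with all its coordinates in $F$.
\end{thm}

Section 2 lists the facts about $\bN$ that we need.
Theorem \ref{thm:main} is proved in Section 3, and Theorem \ref{thm:rado} in Section 4.

\section{The Stone--\v{C}ech compactification of $\N$}
Everything in this section is standard; see \cite[Chapters 2--4 and 19]{HS98}.
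We denote closures by $\cl$.
The space $\bN$ is compact Hausdorff and contains $\N$ as a dense subset.
For $A\subset\N$ the set $\cl A=\{p\in\bN: A\in p\}$ is open.
Addition extends to an associative operation on $\bN$ by
\[A\in p+q\iff\{n\in\N: -n+A\in q\}\in p,\]
where $-n+A=\{k\in\N: n+k\in A\}$.
We give $(\bN)^m$ the product topology and coordinatewise addition.
The map $u\mapsto u+v$ is continuous for each $v\in(\bN)^m$,
and the map $v\mapsto a+v$ is continuous for each $a\in\N^m$.

Let $(X,T)$ be a dynamical system, $x\in X$ and $p\in\bN$.
There is a unique point $px\in X$ such that $N(x,V)\in p$ for every open neighborhood $V$ of $px$.
The map $p\mapsto px$ is the continuous extension of $n\mapsto T^nx$, and $(p+q)x=p(qx)$.

\begin{thm}[Ellis--Numakura; {\cite[Theorem 2.5]{HS98}}]\label{thm:EN}
A nonempty compact Hausdorff semigroup in which all maps $u\mapsto u+v$ are continuous
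contains an idempotent, that is, an element $e$ with $e+e=e$.
\end{thm}

Let $S$ be a closed subsemigroup of $\bN$.
A \emph{left ideal} of $S$ is a nonempty set $L\subset S$ with $S+L\subset L$; it is itself a semigroup.
By compactness and Zorn's Lemma, every closed left ideal of $S$ contains a minimal closed left ideal of $S$.

\begin{lem}\label{lem:identity}
If $L$ is a minimal closed left ideal of $S$ and $e\in L$ is an idempotent, then $p+e=p$ for all $p\in L$.
\end{lem}
\begin{proof}
The set $S+e$ is a closed left ideal contained in $L$, so it equals $L$.
Writing $p=q+e$, we get $p+e=q+e+e=p$.
\end{proof}

\section{Dynamical characterization of C-sets}
Given an IP-system $\{s_\alpha\}$ in $\Z^m$, define
\[P_k=\{\bar r+s_\alpha: r\in\N,\ \min\alpha>k\}\cap\N^m\qquad(k\in\Z_+),\]
and let $E=\bigcap_{k\in\Z_+}\cl P_k$, a closed subset of $(\bN)^m$.

If $y$ is a $\mathcal J$-recurrent point, let
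\[S=\{q\in\bN: qy=y\}=\bigcap\nolimits_V\cl N(y,V),\]
where $V$ runs over the open neighborhoods of $y$.
This is a closed subsemigroup of $\bN$.
It is nonempty because the sets $N(y,V)$ are nonempty and their family is closed under finite intersections.

Theorem \ref{thm:main} will follow from two lemmas.
The first is familiar from the algebraic proof of the Central Sets Theorem.

\begin{lem}\label{lem:E}
We have $E+E\subset E$. Moreover, $E+\bar p\subset E$ and $\bar p+E\subset E$ for every $p\in\bN$.
\end{lem}

\begin{lem}\label{lem:key}
Let $y$ be $\mathcal J$-recurrent, let $L$ be a minimal closed left ideal of $S$, and let $p\in L$.
Then every member of $p$ is a J-set.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:E}]
Fix $k\in\Z_+$ and $u,v\in E$.
If $a=\bar r+s_\alpha\in P_k$, with $r\in\N$ and $\min\alpha>k$, then $a+P_{\max\alpha}\subset P_k$.
Since $v\in\cl P_{\max\alpha}$, continuity gives $a+v\in\cl P_k$.
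Letting $a$ tend to $u$ within $P_k$, we obtain $u+v\in\cl P_k$. Thus $E+E\subset E$.

The same two passages to the limit show that $\cl A+\cl B\subset\cl(A+B)$ for all $A,B\subset\N^m$.
Let $D=\{\bar n: n\in\N\}$. Then $\bar p\in\cl D$ and $P_k+D=D+P_k\subset P_k$ for every $k$,
which gives the other two inclusions.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:key}]
Fix an IP-system $\{s_\alpha\}$ in $\Z^m$.
For every $k\in\Z_+$ and every open neighborhood $V$ of $y$ we have
\[P_k\cap N(y,V)^m\neq\emptyset,\]
by the definition of a J-set applied to the IP-system generated by $s_{k+1},s_{k+2},\ldots$.
These sets decrease as $k$ grows and $V$ shrinks, so by compactness their closures have a common point $u$.
Then $u\in E\cap S^m$.

By Lemma \ref{lem:E} and the inclusion $S+L\subset L$,
the set $E\cap L^m$ is a closed subsemigroup of $(\bN)^m$ containing $u+\bar p$.
By Theorem \ref{thm:EN} it contains an idempotent $e$.
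Each coordinate of $e$ is an idempotent of $L$, so Lemmas \ref{lem:identity} and \ref{lem:E} give
\[\bar p=\bar p+e\in E\subset\cl P_0.\]
Hence for every $A\in p$ the open neighborhood $(\cl A)^m$ of $\bar p$ meets $P_0$.
That is, $\bar r+s_\alpha\in A^m$ for some $r\in\N$ and $\alpha\in\pn$.
As the IP-system was arbitrary, $A$ is a J-set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(2)$\Rightarrow$(1) The closed set $M=\{q\in S: qx=y\}$ is nonempty.
Indeed, if $x=y$, then $M=S$.
If $x\neq y$, then $(y,y)$ lies in the closure of $\{(T^nx,T^ny): n\in\N\}$,
and hence in the compact set $\{(qx,qy): q\in\bN\}$.
For $q\in S$ and $q'\in M$ we have $(q+q')x=qy=y$, so $M$ is a left ideal of $S$.

Choose a minimal closed left ideal $L$ of $S$ inside $M$, and an idempotent $p\in L$.
By Lemma \ref{lem:key} all members of $p$ are J-sets.
Since $px=y\in U$, we have $F=N(x,U)\in p$.

(1)$\Rightarrow$(2) Here we use the usual symbolic construction, as in \cite{BH90,BH07,L12}.
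Let $p$ be an idempotent consisting of J-sets, with $F\in p$.
Let $T$ be the shift on $X=\{0,1\}^{\Z_+}$, given by $(Tz)(n)=z(n+1)$, and put
\[x=\mathbf 1_F,\qquad y=px,\qquad U=\{z\in X: z(0)=1\}.\]
The set $U$ is open and closed, and $N(x,U)=F\in p$, so $y\in U$.
Also $py=(p+p)x=y$.
Thus for each open neighborhood $V$ of $y$, both $N(x,V)$ and $N(y,V)$ belong to $p$.
In particular $N(y,V)$ is a J-set and $N(x,V)\cap N(y,V)\neq\emptyset$.
So $y$ is $\mathcal J$-recurrent and $(y,y)$ lies in the orbit closure of $(x,y)$.
\end{proof}

\begin{rem}
(1) In the last paragraph, $N(x,V)\cap N(y,V)$ belongs to $p$.
It is therefore a J-set, and it is infinite because an idempotent of $\bN$ is not principal.
So we have also proved the formulation in \cite[Theorem 7.1]{L12},
where $(y,y)$ is required to be an $\omega$-limit point of $(x,y)$,
and the characterization in \cite{J11} for the semigroup $\N$.

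(2) Applied to the one-point system, Theorem \ref{thm:main} produces an ultrafilter consisting of J-sets.
Taking $s_n=(1,2,\ldots,m)$ for all $n$, we see that it contains van der Waerden's Theorem.
In that case $S=\bN$, and the proof above is essentially the one in \cite{BFHK89}.
\end{rem}

\section{Solvability of Rado systems in C-sets}
The proof of Theorem \ref{thm:rado} in \cite{L12} shows that the class of C-sets
is preserved under multiplication and division by positive integers,
proves the Central Sets Theorem for C-sets, and then refers to the method of \cite{F81}.
We run the classical induction on the columns (compare \cite[Chapter 8]{F81} and \cite[Chapter 15]{HS98})
with one fixed idempotent, so that neither preliminary result is needed.

We use the following half of Rado's Theorem, and two standard properties of idempotents.
The $j$th coordinate of a vector $w$ is denoted by $w(j)$.

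\begin{thm}[\cite{R33}]\label{thm:columns}
Let $Aw=0$ be a Rado system in $d$ unknowns.
Then there is a partition $I_1,\ldots,I_l$ of $\{1,\ldots,d\}$ such that, for each $t$,
the sum of the columns of $A$ indexed by $I_t$ is a rational linear combination
of the columns indexed by $I_1\cup\cdots\cup I_{t-1}$. For $t=1$ this means that the sum is zero.
\end{thm}

\begin{lem}\label{lem:GG}
Let $p\in\bN$ be an idempotent.
\begin{enumerate}
\item For every $c\in\N$ we have $c\N\in p$.
\item Let $G$ be a subgroup of $\Z^d$ and $K\subset\{1,\ldots,d\}$.
Suppose that for every $B\in p$ some $w\in G$ satisfies $w(j)\in B$ for all $j\in K$.
Then for every $B\in p$ some IP-system $\{w_\alpha\}$ in $G$ satisfies $w_\alpha(j)\in B$ for all $j\in K$ and $\alpha\in\pn$.
\end{enumerate}
\end{lem}
\begin{proof}
For $B\in p$ let $B^*=\{n\in B: -n+B\in p\}$. Since $p+p=p$, we have $B^*\in p$.

(1) Some residue class $B\subset\N$ modulo $c$ belongs to $p$. For $n\in B^*$ we get $c\N=-n+B\in p$.

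(2) This is the Galvin--Glazer argument. Let $B_1=B$.
Given $B_n\in p$, choose $w_n\in G$ with $w_n(j)\in B_n^*$ for all $j\in K$, and put
\[B_{n+1}=B_n\cap\bigcap_{j\in K}\bigl(-w_n(j)+B_n\bigr)\in p.\]
For $j\in K$ we have $w_\alpha(j)\in B_{\min\alpha}$, by induction on $|\alpha|$.
This is clear for singletons. If $\alpha=\{n\}\cup\gamma$ with $n<\min\gamma$, then
$w_\gamma(j)\in B_{\min\gamma}\subset B_{n+1}$, so $w_n(j)+w_\gamma(j)\in B_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rado}]
Let $p$ be an idempotent consisting of J-sets, with $F\in p$.
Let $Aw=0$ be a Rado system, and take $I_1,\ldots,I_l$ from Theorem \ref{thm:columns}.
Put $G=\{w\in\Z^d: Aw=0\}$, $K_t=I_t\cup\cdots\cup I_l$ and $K_{l+1}=\emptyset$.
By the choice of the partition, for each $t\le l$ there is $v_t\in\Q^d$ with $Av_t=0$
which equals $1$ on $I_t$ and $0$ on $K_{t+1}$.
Choose $c\in\N$ such that $cv_t\in\Z^d$ for all $t$.

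We prove by downward induction on $t$ that for every $B\in p$ there is $w\in G$ with $w(j)\in B$ for all $j\in K_t$.
The theorem is the case $t=1$, $B=F$.

For $t=l+1$ take $w=0$. Assume the statement for $t+1$, and let $B\in p$.
By Lemma \ref{lem:GG}(2) there is an IP-system $\{w_\alpha\}$ in $G$
with $w_\alpha(j)\in B$ for all $\alpha$ and all $j\in K_{t+1}$.
By Lemma \ref{lem:GG}(1) the set $B\cap c\N$ belongs to $p$, so it is a J-set.
Applying the definition to the IP-system $\{(0,w_\alpha)\}$ in $\Z^{d+1}$,
we find $r\in c\N$ and $\alpha\in\pn$ such that $r+w_\alpha(j)\in B$ for all $j$.
Let $w=rv_t+w_\alpha\in G$.
Then $w(j)=r+w_\alpha(j)\in B$ for $j\in I_t$, and $w(j)=w_\alpha(j)\in B$ for $j\in K_{t+1}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBDF09} M. Beiglb\"ock, V. Bergelson, T. Downarowicz and A. Fish,
\emph{Solvability of Rado systems in D-sets}, Topology Appl. 156 (2009), 2565--2571.

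\bibitem{BD08} V. Bergelson and T. Downarowicz,
\emph{Large sets of integers and hierarchy of mixing properties of measure preserving systems},
Colloq. Math. 110 (2008), 117--150.

\bibitem{BFHK89} V. Bergelson, H. Furstenberg, N. Hindman and Y. Katznelson,
\emph{An algebraic proof of van der Waerden's theorem}, Enseign. Math. 35 (1989), 209--215.

\bibitem{BH90} V. Bergelson and N. Hindman,
\emph{Nonmetrizable topological dynamics and Ramsey theory}, Trans. Amer. Math. Soc. 320 (1990), 293--320.

\bibitem{BH07} S. Burns and N. Hindman,
\emph{Quasi-central sets and their dynamical characterization}, Topology Proc. 31 (2007), 445--455.

\bibitem{DHS08} D. De, N. Hindman and D. Strauss,
\emph{A new and stronger Central Sets Theorem}, Fund. Math. 199 (2008), 155--175.

\bibitem{F81} H. Furstenberg,
\emph{Recurrence in Ergodic Theory and Combinatorial Number Theory}, Princeton Univ. Press, Princeton, 1981.

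\bibitem{FK89} H. Furstenberg and Y. Katznelson,
\emph{Idempotents in compact semigroups and Ramsey theory}, Israel J. Math. 68 (1989), 257--270.

\bibitem{FW78} H. Furstenberg and B. Weiss,
\emph{Topological dynamics and combinatorial number theory}, J. Anal. Math. 34 (1978), 61--85.

\bibitem{G18} I. Goldbring, \emph{A nonstandard take on central sets}, arXiv:1812.08362.

\bibitem{GP21} S. Goswami and J. Poddar,
\emph{Central Sets Theorem along filters and some combinatorial consequences}, arXiv:2106.14435.

\bibitem{HS98} N. Hindman and D. Strauss,
\emph{Algebra in the Stone--\v{C}ech Compactification}, de Gruyter, Berlin, 1998.

\bibitem{HS10} N. Hindman and D. Strauss,
\emph{Cartesian products of sets satisfying the Central Sets Theorem}, Topology Proc. 35 (2010).

\bibitem{J11} J. H. Johnson, \emph{A dynamical characterization of $C$ sets}, arXiv:1112.0715.

\bibitem{JR16} J. H. Johnson and F. K. Richter,
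\emph{Revisiting the nilpotent polynomial Hales--Jewett theorem}, arXiv:1607.05320.

\bibitem{L12} J. Li, \emph{Dynamical characterization of C-sets and its application},
Fund. Math. 216 (2012), 259--286; arXiv:1110.5435.

\bibitem{R33} R. Rado, \emph{Studien zur Kombinatorik}, Math. Z. 36 (1933), 424--480.

\end{thebibliography}
\end{document}
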